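# Unification Modulo Associativity and a Homomorphism Is Undecidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let *h* be a unary symbol that distributes over an associative operator. Unification is decidable for each of these two axioms alone, and undecidable when the operator is also commutative. We settle the noncommutative case: unification modulo associativity and one homomorphism is undecidable, even with a single free constant. It follows that unification modulo one-sided distributivity and associativity of addition is undecidable. This removes the unit axioms from a 1987 theorem of Tidén and Arnborg. We also obtain undecidability for equations over integer sequences, as soon as one can either increment all entries or take their sum. The main tool is a system of word equations that forces all its solutions, over any alphabet, to use three prescribed letters. The system is nevertheless rich enough to define multiplication when combined with linear arithmetic and divisibility.

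## 1 Introduction

Many operations on words act letter by letter. Examples are mapping a function over a list, renaming indexed symbols, and encrypting a message block by block. If nothing else is assumed about such an operation, it is described by two axioms:

$$x\cdot(y\cdot z)=(x\cdot y)\cdot z,\qquad h(x\cdot y)=h(x)\cdot h(y).$$

We call this theory Ah. Its *unification problem* asks whether given equations, which may contain free constants, have a solution modulo the axioms.

For associativity alone this is the satisfiability problem for word equations, which is decidable by Makanin's theorem [8]. The homomorphism axiom alone also has decidable unification (see [1]). Narendran [11] proved undecidability for the commutative theory ACh by means of linear equations over a polynomial semiring. That argument depends on reordering letters. Without commutativity, Diekert and Elder [4] proved decidability when *h* permutes a finite alphabet. In Ah, however, even one constant *a* generates the infinite alphabet $a,h(a),h^2(a),\dots$ To our knowledge, this case has remained unsettled.

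There is a similar gap for distributivity. Two-sided distributivity with associative addition has undecidable unification (Siekmann and Szabó [13]). Tidén and Arnborg [14] studied the one-sided law $x\times(y+z)=x\times y+x\times z$. They proved decidability for this law alone, and undecidability after adding both associativity of $+$ and a unit for $\times$. Schmidt-Schauß [12] proved decidability when only the unit is added. The remaining combination adds only associativity.

*Word equations with length constraints.* Gambhir [6] and Mansutti and Starchak [9] have recently proved that word equations with linear length constraints are undecidable. The latter paper also reports a proof announced by Li. This theorem does not directly apply to Ah. As we shall see, *h* lets us constrain the *sums* of integer sequences. Sums behave like lengths when all entries are positive, but the language has no constraint asserting this. Positivity has to be a consequence of the equations themselves.

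*Contributions.* We prove that *Ah-unification is undecidable, already for one equation with one constant*. When empty words are allowed, every recursively enumerable relation on $\mathbb N$ is expressible by a single equation. The same construction gives undecidability in three further settings:

1. one-sided distributivity with associative addition and no unit;
2. word equations with any fixed letter-to-letter map that has an infinite orbit;
3. equations over integer sequences with linear constraints on sums.

The central step is a system in three unknown words whose solutions can contain only three prescribed letters. Its shape is modelled on the interval translation maps of Bruin and Troubetzkoy [2]. Marking a period by a changed letter is familiar from work on words with three periods [3,7], which is also used in [9]. We isolate the iterates of one matrix by testing the images of a vector under several commuting matrices; tests of this kind appear in [6] and [9]. The passage from a bounded quotient to multiplication goes back to Kosovskii and Lipshitz (see [9, Sect. 3.1] and [6, Sect. 3]). We prove all these steps in the form needed here. The only substantial external result we use is the Davis–Putnam–Robinson–Matiyasevich theorem.

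*Organization.* Section 2 illustrates the encoding and its main obstacle. Section 3 fixes the models and expresses addition and divisibility. Section 4 analyses the system in three unknowns, and Section 5 derives multiplication from it. Section 6 proves the undecidability results, and Section 7 concludes. Four elementary proofs are given in the appendix.

## 2 Motivating Example

Write $a_i$ for $h^i(a)$. The solutions of

$$U\,Y=a\,h(U)$$

are $U=a_0a_1\cdots a_{n-1}$ and $Y=a_n$. So a single letter can store a natural number.

A longer word can store an integer sequence through its partial sums. For example, we represent $(3,1,2,1)$ by the word $a_0a_3a_4a_6$ together with the total $7$. To concatenate two sequences, we shift the second word by the total of the first:

$$(3,1)\cdot(2,1)\quad\text{becomes}\quad a_0a_3\cdot h^4(a_0a_2)=a_0a_3a_4a_6.$$

Shifts by an unknown amount turn out to be expressible. Hence we can state equations between sequences, together with linear constraints on their sums.

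Now consider the constraint "$x$ is a prefix of $z$ and has a larger sum than $z$". With lengths in place of sums it is unsatisfiable. Here it has the solution $x=(3)$, $z=(3,-1)$. A descent argument that compares two sums therefore learns nothing about which sequence is longer. The equations of Section 4 remove this obstacle by forcing every entry to equal one of three positive numbers.

## 3 Models

For $I\in\{\mathbb N,\mathbb Z\}$, let $\mathfrak S_I$ be the free monoid on $\{a_i:i\in I\}$. We equip it with the constant $a=a_0$ and the endomorphism $h(a_i)=a_{i+1}$. A *system* is a finite conjunction of equations between terms built from variables, $a$, concatenation and $h$. Variables may be empty until Section 6.

We construct solutions in $\mathfrak S_{\mathbb N}$, but prove soundness in the larger structure $\mathfrak S_{\mathbb Z}$.

**Definition 1 (Expressible relation).** A relation $R\subseteq\mathbb N^r$ is *expressible* if some system with distinguished variables $Y_1,\dots,Y_r$ has the following two properties.

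- For each $(n_1,\dots,n_r)\in R$, it has a solution in $\mathfrak S_{\mathbb N}$ with $Y_i=a_{n_i}$ for all $i$.
- In each solution in $\mathfrak S_{\mathbb Z}$, we have $Y_i=a_{n_i}$ for all $i$, for some $(n_1,\dots,n_r)\in R$.

Expressible relations are closed under conjunction and existential quantification. Auxiliary variables are always chosen fresh.

**Lemma 1.** *Let $\eta=h^m$ with $m\in\mathbb N$, and let $X$ be nonempty. If $UZ=X\eta(U)$ in $\mathfrak S_{\mathbb Z}$, then $|Z|=|X|$ and $UZ$ is a prefix of $X\eta(X)\eta^2(X)\cdots$. Conversely, for each $k\ge0$ the equation holds for $U=X\eta(X)\cdots\eta^{k-1}(X)$ and $Z=\eta^k(X)$.*

*Numerals and shifts.* Let $\mathrm{Num}(Y)$ be the equation $UY=a\,h(U)$. By Lemma 1, it says exactly that $Y=a_m$ for some $m\in\mathbb N$. Let $\mathrm{Shift}(Y,X,Z)$ be the system

$$\mathrm{Num}(Y)\ \wedge\ U\cdot Y\,Z\,h^2(Y)\,Z=a\,X\,h^2(a)\,X\cdot h(U).$$

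**Lemma 2.** *Every solution of $\mathrm{Shift}(Y,X,Z)$ in $\mathfrak S_{\mathbb Z}$ has $Y=a_m$ and $Z=h^m(X)$ for some $m\in\mathbb N$. Conversely, for $m\in\mathbb N$ and $X\in\mathfrak S_{\mathbb N}$, these values extend to a solution in $\mathfrak S_{\mathbb N}$.*

We may therefore write $h^m(X)$ in a system, with $m$ a number variable.

**Lemma 3.** *Linear equations and inequalities over $\mathbb N$ with integer coefficients are expressible. So is divisibility.*

## 4 Forcing Positive Entries

For a nonempty word $s$, write $s^\omega=sss\cdots$ and ${}^\omega s=\cdots sss$. We repeatedly use the following fact. If $t$ and $t'$ have equal length and differ at most in their first letter, then

$$t'\text{ is a suffix of }ts\iff t'\text{ is a suffix of }{}^\omega s.\tag{1}$$

Indeed, the last $|t|$ letters of $ts$ do not include its first letter. So both sides say that $t'$ is a suffix of $t's$. We also refer to the mirror image as (1): if $t,t'$ differ at most in their last letter, then $t'$ is a prefix of $st$ if and only if it is a prefix of $s^\omega$.

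### Prelude: Two words

**Lemma 4.** *Let $s,z$ be nonempty words over any alphabet. Let $s'$ differ from $s$ exactly in the first letter, and let $z'$ differ from $z$ exactly in the last letter. Suppose that $z'$ is a prefix of $s^\omega$ and $s'$ is a suffix of ${}^\omega z$. Then every letter of $s,s',z,z'$ equals the first letter of $s$ or the last letter of $z$.*

The proof, given in the appendix, runs Euclid's algorithm on $s$ and $z$.

### Tight triples

Fix three distinct letters $w_1,w_2,w_3$ in an arbitrary alphabet. If $x$ starts with $w_i$, where $i\in\{1,2\}$, let $x^\circ$ be $x$ with this first letter replaced by $w_{i+1}$. If $z$ ends with $w_3$, let $z^\bullet$ be $z$ with this last letter replaced by $w_1$.

**Definition 2 (Tight triple).** A triple $(x,y,z)$ of nonempty words is *tight* if:

- the first letters of $x$ and $y$ are $w_1$ and $w_2$, in some order, and $z$ ends with $w_3$;
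- $z^\bullet$ is a prefix of $(xy)^\omega$;
- $x^\circ$ and $y^\circ$ are suffixes of ${}^\omega z$.

For example, $(w_2,\ w_1w_3,\ w_2w_3)$ is tight.

**Lemma 5.** *Let $(x,y,z)$ be tight. Then $z=xz_0$ with $z_0$ nonempty, and one of the following holds:*

- *(a) $y=y_0z$ and $(x,y_0,z)$ is tight;*
- *(b) $(y,x,z_0)$ is tight;*
- *(c) $y^\circ=z$.*

*Moreover, every letter of $x,y,z$ belongs to $\{w_1,w_2,w_3\}$.*

*Proof.* Suppose that $|x|\ge|z|$. Then $z^\bullet$ is a prefix of $x$. By Lemma 4, the words $x,x^\circ,z,z^\bullet$ together contain at most two different letters. But $z^\bullet$ contains $w_1$, $z$ contains $w_3$, and one of $x,x^\circ$ starts with $w_2$. This is a contradiction.

Hence $|x|<|z|$, and $z=xz_0$ with $z_0$ nonempty. It follows that

$$z_0^\bullet\text{ is a prefix of }(yx)^\omega,\qquad x^\circ\text{ is a suffix of }{}^\omega z_0.\tag{2}$$

For the second claim, note that $x^\circ$ is a suffix of $z=xz_0$ and apply (1). We now compare $|y|$ with $|z|$.

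If $|y|>|z|$, then $z$ is a proper suffix of $y^\circ$. So $y=y_0z$ with $y_0$ nonempty, and $y_0^\circ$ is a suffix of ${}^\omega z$. Also, $z^\bullet$ is a prefix of $xy=xy_0z$, and hence of $(xy_0)^\omega$ by (1). This gives (a).

If $|y|<|z|$, then $y^\circ$ is a proper suffix of $xz_0$. It is therefore a suffix of $x^\circ z_0$, and hence of ${}^\omega z_0$. Together with (2), this gives (b).

If $|y|=|z|$, then (c) holds.

We prove the last assertion by induction on $|xyz|$. In cases (a) and (b) it follows from the induction hypothesis. In case (c), the words $y^\circ$ and $x$ have the same first letter. So $y$ starts with $w_1$, and $x=w_2\hat x$ for some $\hat x$. Put $s=w_1\hat x$, so that $y=sz_0$.

By (2), $z_0^\bullet$ is a prefix of $sz_0$, and hence of $s^\omega$. The word $x^\circ=w_3\hat x$ differs from $s$ exactly in its first letter and is a suffix of ${}^\omega z_0$. Lemma 4 now shows that $\hat x$ and $z_0$ use only $w_1$ and $w_3$. ∎

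Both reductions can be reversed.

**Lemma 6.** *If $(x,y,z)$ is tight, then so are $(x,yz,z)$ and $(y,x,yz)$.*

*Proof.* By (1), $z^\bullet$ is a prefix of $xyz$. Also, $y^\circ z$ is a suffix of ${}^\omega z$. This proves the first claim.

For the second, $yz^\bullet$ is a prefix of $(yx)^\omega$. The word $y^\circ$ is a suffix of $yz$ by (1). The word $x^\circ$ is a suffix of $z$ because $|x|<|z|$. ∎

### Profiles

From now on the alphabet is $\mathbb Z$, and $\Sigma x$ denotes the sum of the entries of $x$. The *profile* of $(x,y,z)$ is the column vector

$$(\Sigma x,\ \Sigma y,\ \Sigma z-\Sigma x).$$

Let $\mathcal P_D$ be the set of profiles of all triples that are tight for some integers

$$D\ge w_1>w_2>w_3\ge1.\tag{3}$$

Let $\mathcal Q_D\subseteq\mathcal P_D$ be obtained by also requiring that $x$ starts with $w_2$ and that $x,y,z$ have length at least two.

The two operations of Lemma 6 act on profiles by the invertible matrices $M_1$ and $M_2$ below. We also need their product:

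$$M_1=\begin{pmatrix}1&0&0\\1&1&1\\0&0&1\end{pmatrix},\quad M_2=\begin{pmatrix}0&1&0\\1&0&0\\1&0&1\end{pmatrix},\quad T=M_1M_2=\begin{pmatrix}0&1&0\\2&1&1\\1&0&1\end{pmatrix}.$$

Put $\delta(v)=v_2-v_1-v_3$ and $C=\{v\in\mathbb R^3:0<v_3<v_1<v_2-v_3\}$.

**Proposition 1.**

1. *Every $v\in\mathcal P_D$ has positive entries. It satisfies $v\in M_1\mathcal P_D$, or $v\in M_2\mathcal P_D$, or $|\delta(v)|\le D$.*
2. *If $v\in C\cap\mathbb Z^3$ has entries at most $D$, then $T^{2k}v\in\mathcal Q_D$ for all $k\ge1$.*
3. *The relation $\{(v,D):v\in\mathcal Q_D\}$ is expressible.*

*Proof.* Item 1 follows from Lemma 5. The profile is $(\Sigma x,\Sigma y,\Sigma z_0)$, and all entries of these sequences are positive. In case (c), $\delta(v)=\Sigma y-\Sigma z$ is a difference of two of the $w_i$.

For item 2, take $w_1=v_2-v_3$, $w_2=v_1$ and $w_3=v_3$. These satisfy (3), and the tight triple $(w_2,w_1w_3,w_2w_3)$ has profile $v$. By Lemma 6, the map

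$$(x,y,z)\mapsto(y,\ xyz,\ yz)$$

preserves tightness and multiplies the profile by $T$. It exchanges the first letters of the first two words. After a positive even number of steps, these letters are restored and all three lengths are at least two.

For item 3, use the abbreviations $x=w_2\hat x$, $y=w_1\hat y$ and $z=\hat zw_3$. We have $v\in\mathcal Q_D$ exactly when there are numbers satisfying (3) and nonempty integer sequences $\hat x,\hat y,\hat z,r_1,r_2,r_3$ such that

$$\hat z\,w_1\,r_1=x\,y\,z,\qquad r_2\,w_3\,\hat x=x\,z,\qquad r_3\,w_2\,\hat y=y\,z,\tag{4}$$

and $v$ is the profile of $(x,y,z)$. This follows from (1). By Lemma 5, all entries in such a solution are positive.

We translate (4) into a system. For a nonempty integer sequence $d=(d_1,\dots,d_\ell)$, define

$$\mathrm{code}(d)=a_0\,a_{d_1}\,a_{d_1+d_2}\cdots a_{d_1+\dots+d_{\ell-1}}.$$

The map $d\mapsto(\mathrm{code}(d),\Sigma d)$ is a bijection onto the pairs consisting of a word of $\mathfrak S_{\mathbb Z}$ that starts with $a_0$ and an integer. Moreover,

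$$\mathrm{code}(dd')=\mathrm{code}(d)\,h^{\Sigma d}(\mathrm{code}(d')).\tag{5}$$

Represent each of the six unknown sequences $d$ by a term $aX_d$ and a number variable $n_d\in\mathbb N$. Represent the one-element sequence $w_i$ by the term $a$ and the number $w_i$. Replace each equation in (4) by equality of the sums and equality of the codes, expanding the codes by (5). Lemmas 2 and 3 express these conditions, as well as (3) and the condition on the profile.

Every solution of this system in $\mathfrak S_{\mathbb Z}$ decodes to a solution of (4). Conversely, a solution of (3) and (4) has only positive entries. Its sums therefore lie in $\mathbb N$ and its codes lie in $\mathfrak S_{\mathbb N}$. ∎

*Example 1.* Let $(w_1,w_2,w_3)=(3,2,1)$. The triple $((2),(3,1),(2,1))$ has profile $(2,4,1)$. One step of the map above gives $((3,1),(2,3,1,2,1),(3,1,2,1))$, whose profile is $(4,9,3)=T(2,4,1)$.

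## 5 Expressing Multiplication

Divisibility says that $n'=tn$ for some $t$, but gives no upper bound on $t$. We obtain such a bound from profiles. The reason is that large profiles avoid certain directions.

### Excluded directions

Define an open cone $H$, and a positive function $\mu$ on it, by

$$H=\{g\in\mathbb R_{>0}^3:\ g_3<g_2<g_1+g_3\},\qquad \mu(g)=\min\{g_1,g_2,g_3,-\delta(g)\}.$$

**Lemma 7.** *If $g\in H$ and $T^kg\in\mathcal P_D$ for some $k\ge0$, then $\mu(g)\le D$.*

*Proof.* For a positive vector $u$ we have

$$\delta(M_1u)=u_2>0,\qquad \delta(M_2u)=-(u_2+u_3)<0.\tag{6}$$

Also, the second entry of $M_2u$ is smaller than the third. Hence neither $M_1u$ nor $M_2u$ lies in $H$.

Suppose that $\mu(g)>D$. We show that $Mg\notin\mathcal P_D$ for every product $M$ of the matrices $M_1,M_2$, by induction on the number of factors. For the empty product, all three alternatives of Proposition 1(1) fail.

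Now let $M=M_iM'$ and put $u=M'g$. All entries of $u$ exceed $D$. By (6), $|\delta(M_iu)|>D$, and the sign of $\delta(M_iu)$ excludes $M_iu\in M_{3-i}\mathcal P_D$. So $M_iu\in\mathcal P_D$ would imply $u\in\mathcal P_D$, contrary to the induction hypothesis. ∎

The characteristic polynomial of $T$ is $\lambda^3-2\lambda^2-\lambda+1$. It has no rational root, so it is irreducible over $\mathbb Q$. Sign changes locate its roots:

$$2.2<\lambda_1<2.3,\qquad 0.5<\lambda_2<0.6,\qquad -0.9<\lambda_3<-0.8.$$

Their product is $-1$. The linear forms

$$\varphi_i(v)=(\lambda_i-1)^2v_1+(\lambda_i-1)v_2+v_3\qquad(i=1,2,3)$$

are linearly independent and satisfy $\varphi_i(Tv)=\lambda_i\varphi_i(v)$. For a nonzero $v\in\mathbb Z^3$, their values are the conjugates of a nonzero algebraic integer. Hence

$$|\varphi_1(v)\varphi_2(v)\varphi_3(v)|\ge1.\tag{7}$$

For $v\in\mathbb N^3$, put $\|v\|=v_1+v_2+v_3$. The bounds on the roots give

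$$\|v\|\le\varphi_1(v)\le2\|v\|,\qquad |\varphi_2(v)|,\ |\varphi_3(v)|\le4\|v\|.\tag{8}$$

When $\varphi_1(v)>0$, let $\rho(v)=\max\{|\varphi_2(v)|,|\varphi_3(v)|\}/\varphi_1(v)$. The set

$$K=\{u\in\mathbb R^3:\ \varphi_1(u)=1,\ 4\le\rho(u)\le20\}$$

is compact.

**Lemma 8.** *There are integer polynomials $f_1,\dots,f_m$, with $f_j(\lambda_1)>0$, such that the matrices $F_j=f_j(T)$ have the following property. For every $u\in K$ there is $j$ with $F_ju\in H$ and $\mu(F_ju)>1$.*

*Proof.* Fix $u\in K$. At most one of $\varphi_2(u),\varphi_3(u)$ is zero. We first find $g\in H$ on which exactly the same forms vanish.

If neither vanishes on $u$, take $g=(2,2,1)$ and use (7). If $\varphi_i(u)=0$, put $s=1-\lambda_i$ and $g=(1,2s,s^2)$. Since $0<s<2$ and $s\ne1$, we have $s^2<2s<1+s^2$, so $g\in H$. Furthermore, $\varphi_l(g)=(\lambda_l-\lambda_i)^2$, which is zero only for $l=i$.

By interpolation, there is a real polynomial $f$ of degree at most two with $f(\lambda_l)\varphi_l(u)=\varphi_l(g)$ for $l=1,2,3$. Thus $f(T)u=g\in H$ and $f(\lambda_1)=\varphi_1(g)>0$.

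The conditions $f(T)u\in H$ and $f(\lambda_1)>0$ are open, so we can meet them with rational coefficients. Multiplying by a suitable positive integer makes the coefficients integral and ensures $\mu(f(T)u)>1$. This polynomial then works on a neighbourhood of $u$. Finitely many such neighbourhoods cover $K$. ∎

### Bounding a quotient

Fix $F_1,\dots,F_m$ once and for all. Call a nonzero vector $v\in\mathbb N^3$ *$D$-good* if $F_jv\in\mathcal Q_D$ for every $j$. By Lemma 3 and Proposition 1(3), this relation between $v$ and $D$ is expressible.

**Lemma 9.**

1. *If $v$ is $D$-good and $E=20D$, then there is $k\ge0$ such that*
$$E^{-2}|\lambda_i|^k\le|\varphi_i(v)|\le E\,|\lambda_i|^k\qquad(i=1,2,3).$$
2. *There are a positive integer vector $v_*$ and an integer $D_0$ such that $tT^{2k}v_*$ is $D$-good for all integers $t,k\ge1$ and $D\ge tD_0$.*

*Proof.* For item 1, (7) and (8) give $0<\rho(v)\le4$. An application of $T^{-1}$ multiplies $\rho$ by a factor between $\lambda_1/|\lambda_3|>2$ and $\lambda_1/\lambda_2<5$. So for some $k\ge0$ we have $T^{-k}v=\tau u$ with $\tau>0$ and $u\in K$.

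Choose $j$ for $u$ by Lemma 8. Since $F_j$ commutes with $T$,

$$T^k(\tau F_ju)=F_jv\in\mathcal P_D.$$

Lemma 7 gives $\tau<\mu(\tau F_ju)\le D$. As $|\varphi_i(u)|\le20$, the three upper bounds follow. Each lower bound follows from the other two upper bounds, using (7) and $|\lambda_1\lambda_2\lambda_3|=1$.

For item 2, the vector $e=(1,\lambda_1,1/(\lambda_1-1))$ is an eigenvector of $T$ for $\lambda_1$. It lies in the open cone $C$. Let $v_0=(1,1,1)$. Since $\varphi_1(F_jv_0)>0$, the vectors $\lambda_1^{-l}T^lF_jv_0$ converge to a positive multiple of $e$.

For large $l$, the vector $v_*=T^lv_0$ therefore satisfies $F_jv_*\in C$ for all $j$. Let $D_0$ bound the entries of these $m$ vectors. Now apply Proposition 1(2) to each $tF_jv_*$. ∎

**Lemma 10.** *If $u$, $v$ and $u+v$ are $D$-good, then $\|v\|\le8(20D)^9\|u\|$.*

*Proof.* Put $E=20D$. Let $k,k',k''$ be the exponents that Lemma 9(1) gives for $u,v,u+v$, and let $l=\min\{k',k''\}$. Since $\varphi_2(u)=\varphi_2(u+v)-\varphi_2(v)$,

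$$E^{-2}\lambda_2^k\le|\varphi_2(u)|\le2E\lambda_2^l.$$

Thus $\lambda_2^{k-l}\le2E^3$. If $l\ge k$, the inequality $\lambda_1<\lambda_2^{-2}$ gives $\lambda_1^{l-k}\le4E^6$. If $l<k$, the same bound is trivial.

Since $\varphi_1(v)\le\varphi_1(u+v)$, we have $\varphi_1(v)\le E\lambda_1^l$. We also have $\varphi_1(u)\ge E^{-2}\lambda_1^k$. Hence $\varphi_1(v)\le4E^9\varphi_1(u)$, and (8) completes the proof. ∎

### Reduction from Hilbert's tenth problem

**Proposition 2.** *The relation $s=tq$ on $\mathbb N$ is expressible.*

*Proof.* It suffices to treat $t\ge1$, because $s=tq$ is equivalent to $s+q=(t+1)q$. Introduce unknowns $u,v\in\mathbb N^3$ and $D,L_0,\dots,L_4\ge1$. Write $n=\|u\|$ and $n'=\|v\|$. Impose the following expressible conditions:

- (i) $u$, $v$ and $u+v$ are $D$-good;
- (ii) $L_0=20D+t+q+s$ and $n\ge L_4$;
- (iii) both $L_i$ and $L_i+1$ divide $L_{i+1}$, for $0\le i<4$;
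- (iv) $n\mid n'$, $\ (n+1)\mid(n'+t)$, and $(n+q)\mid(n'+s)$.

Suppose that they hold. By (iii), $L_{i+1}\ge L_i^2$, so $n\ge L_0^{16}$. Write $n'=t'n$. Lemma 10 gives $t'\le8(20D)^9<n$. The numbers $t$, $s$ and $tq$ are also smaller than $n$.

Modulo $n+1$ we have $n'+t\equiv t-t'$, so $t'=t$. Modulo $n+q$ we then have $n'+s\equiv s-tq$, so $s=tq$.

Conversely, let $s=tq$. Take $D=(t+1)D_0$, define $L_0$ by (ii), and let $L_{i+1}=L_i(L_i+1)$. Choose $k\ge1$ so large that $u=T^{2k}v_*$ has $\|u\|\ge L_4$, and put $v=tu$. Lemma 9(2) gives (i). Each quotient in (iv) equals $t$. ∎

**Theorem 1.** *Every recursively enumerable relation on $\mathbb N$ is expressible by a single equation. In particular, there is a fixed equation $\Phi(Y)$ for which solvability of $\Phi(h^n(a))$, given $n$, is undecidable. For each $n$, the answer is the same in $\mathfrak S_{\mathbb N}$ and in $\mathfrak S_{\mathbb Z}$.*

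*Proof.* By the Davis–Putnam–Robinson–Matiyasevich theorem [10], every recursively enumerable relation is a projection of the set of solutions in $\mathbb N$ of a polynomial equation. It is therefore expressible, by Lemma 3 and Proposition 2.

It remains to merge equations, which we do by the standard pairing. The conjunction of $S=R$ and $S'=R'$ is equivalent to

$$S\,a\,S'\,S\,h(a)\,S'=R\,a\,R'\,R\,h(a)\,R'.$$

Indeed, this equation splits into its two halves. If $|S|<|R|$, then one position of $R$ carries both $a_0$ and $a_1$, and the case $|R|<|S|$ is symmetric. So $|S|=|R|$, and both equations follow.

To obtain $\Phi$, express an undecidable recursively enumerable subset of $\mathbb N$. ∎

## 6 Undecidability and Extensions

### Associativity and a homomorphism

Modulo Ah, every ground term over the constant $a$ equals a nonempty word over the letters $h^i(a)$. This word is unique, since the nonempty words of $\mathfrak S_{\mathbb N}$ form a model of Ah. In a unifier, any remaining variables and other constants can be replaced by $a$. So an equation whose only constant is $a$ is Ah-unifiable exactly when it has a solution in $\mathfrak S_{\mathbb N}$ with all values nonempty.

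**Theorem 2.** *Ah-unification is undecidable, even for a single equation with one free constant. The same holds after adding a unit $\varepsilon$ with $h(\varepsilon)=\varepsilon$.*

*Proof.* With the unit, the ground terms form $\mathfrak S_{\mathbb N}$, and the claim is Theorem 1.

An algorithm for Ah would also decide solvability in $\mathfrak S_{\mathbb N}$. For each subset of the variables, replace its members by $\varepsilon$ and simplify. Accept if both sides become empty, and discard the subset if exactly one does. Otherwise, test the resulting equation for Ah-unifiability. The original equation is solvable exactly when some subset succeeds. ∎

### One-sided distributivity

**Theorem 3.** *Unification with one free constant is undecidable modulo the axioms*

$$x+(y+z)=(x+y)+z,\qquad x\times(y+z)=x\times y+x\times z.$$

*Proof.* Translate an Ah-equation by writing $+$ for concatenation and $a\times S$ for $h(S)$. The Ah axioms become instances of the displayed ones. Hence an Ah-unifier gives a unifier of the translated equation.

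Conversely, interpret $+$ as concatenation and $U\times V$ as $h(V)$ on the nonempty words of $\mathfrak S_{\mathbb N}$. Both displayed axioms hold in this model. Evaluating a unifier of the translated equation there solves the original equation. The claim now follows from Theorem 2. ∎

### Theories of sequences

**Theorem 4.** *Let $f:\Gamma\to\Gamma$ be any map on an alphabet, applied to words letter by letter. Suppose that the letters $c,f(c),f^2(c),\dots$ are distinct for some $c\in\Gamma$. Then solvability in $\Gamma^*$ of equations built from concatenation, $f$ and $c$ is undecidable.*

*Proof.* Interpret $h$ as $f$ and $a$ as $c$. The map $a_i\mapsto f^i(c)$ is a homomorphism of structures $\mathfrak S_{\mathbb N}\to\Gamma^*$.

There is also a homomorphism $\Gamma^*\to\mathfrak S_{\mathbb Z}$. Send a letter $b$ to $a_{j-i}$ if $f^i(b)=f^j(c)$, and erase it if no such $i,j$ exist. The difference $j-i$ is well defined because the iterates of $c$ are distinct. This map sends $c$ to $a$ and carries $f$ to $h$.

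Homomorphisms preserve solutions. By the last sentence of Theorem 1, $\Phi(h^n(a))$ is thus solvable in $\Gamma^*$ exactly when it is solvable in $\mathfrak S_{\mathbb N}$. ∎

Equations over integer sequences with linear arithmetic on individual elements are decidable [5]. By Theorem 4, adding the single operation "increment every entry" destroys decidability. Adding sums has the same effect.

**Theorem 5.** *Consider equations between concatenations of integer-sequence variables and element variables, together with linear constraints on the element variables and on the sums of the sequences. Satisfiability of finite conjunctions of such constraints is undecidable.*

*Proof.* Proposition 2 uses only linear constraints, divisibility and the relation $v\in\mathcal Q_D$. The last relation is defined by (3), (4) and the condition on the profile. For $m,n\in\mathbb N$, we have $m\mid n$ exactly when some sequence $x$ satisfies $x\cdot(m)=(m)\cdot x$ and $\Sigma x=n$. So multiplication on $\mathbb N$ is existentially definable, and Hilbert's tenth problem reduces to satisfiability. ∎

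## 7 Conclusion and Future Work

One free homomorphism is enough to make word equations undecidable. Commutativity, a unit, length constraints and regular constraints are all unnecessary. Together with [12,14], Theorem 3 completes the classification of one-sided distributivity with or without associative addition and a multiplicative unit. Unification is undecidable exactly when associativity is present.

Two questions remain. First, we have not tried to minimise the number of variables, and it would be useful to know how many still allow a decision procedure. Second, Lemma 5 depends on the absence of cancellation between letters. Our proof therefore does not cover unification modulo the group axioms and one endomorphism.

# Appendix

## A Proofs of Section 3

*Proof (of Lemma 1).* The map $\eta$ preserves length, so $|Z|=|X|$. Since $U$ is a prefix of $X\eta(U)$, the word $\eta^k(U)$ is a prefix of $\eta^k(X)\eta^{k+1}(U)$. By induction, $UZ$ is a prefix of

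$$X\eta(X)\cdots\eta^{k-1}(X)\,\eta^k(U)$$

for every $k\ge1$. Taking $k$ large proves the first claim. The converse follows by substitution. ∎

*Proof (of Lemma 2).* By $\mathrm{Num}(Y)$, we have $Y=a_m$ with $m\in\mathbb N$. Put

$$X'=a_0Xa_2X,\qquad Z'=a_mZa_{m+2}Z,\qquad \ell=|X|+1.$$

By Lemma 1, $|Z|=|X|$, and $Z'$ occurs in $X'h(X')h^2(X')\cdots$ at position $|U|$, counting from zero.

In this infinite word, subtract the index of the letter at position $p$ from the index of the letter at position $p+\ell$. The result is $2$ if $p\equiv0\pmod{2\ell}$. It is $-1$ if $p\equiv\ell\pmod{2\ell}$, and it is $0$ or $1$ otherwise.

At the start of $Z'$ the difference is $2$. Hence $|U|=2\ell k$ for some $k$, and $Z'=h^k(X')$. Comparing first letters gives $k=m$, so $Z=h^m(X)$.

For the converse, take $U=X'h(X')\cdots h^{m-1}(X')$. ∎

*Proof (of Lemma 3).* Impose $\mathrm{Num}$ on every variable that represents a number. The constant $c$ is expressed by $Y=h^c(a)$. The relation $n_3=n_1+n_2$ is expressed by $\mathrm{Shift}(Y_1,Y_2,Y_3)$. Linear equations follow by moving negative terms to the other side, and inequalities by adding a slack variable.

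For divisibility, let $Y=a_n$ and use the equation $UY=a\,h^m(U)$. By Lemma 1, each solution has $n=m|U|$. If $n=km$, then $U=a_0a_m\cdots a_{(k-1)m}$ is a solution in $\mathfrak S_{\mathbb N}$. ∎

## B Proofs of Section 4

*Proof (of Lemma 4).* We use induction on $|s|+|z|$.

If $|s|=|z|$, then $z'=s$ and $s'=z$. The only position at which $s$ and $z$ differ is thus both the first and the last. So both words have length one, and the claim holds.

If $|s|<|z|$, then $s$ is a proper prefix of $z'$. Hence $z=sz_0$ and $z'=sz_0'$, where the nonempty words $z_0,z_0'$ differ exactly in their last letter. The word $z_0'$ is a prefix of $s^\omega$. The word $s'$ is a suffix of $z=sz_0$, and hence of ${}^\omega z_0$ by (1). The induction hypothesis for $s$ and $z_0$ gives the claim.

The case $|s|>|z|$ is the mirror image. ∎
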